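\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcounter{AbcT}
\newtheorem{AbcTheorem}[AbcT]{Theorem}
\renewcommand{\theAbcT}{\Alph{AbcT}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qp}{\mathbb Q_{>0}^{\times}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\AComm}{AComm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aff}{Aff}
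\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[Automorphism groups of algebraically closed fields]{On quotients of automorphism groups of algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F/k$ be an extension of algebraically closed fields of finite transcendence degree $n\geq 1$. The group $G=\Aut(F/k)$ is locally compact, and its compact subgroups generate an open, topologically simple subgroup $G^\circ$. Rovinsky asked whether $G^\circ$ is the whole kernel of the modulus $\chi$ of $G$. We show that the answer is negative for every $n$ and in every characteristic: $\ker\chi/G^\circ$ maps onto a free abelian group of infinite rank.

When $n=1$ and the characteristic is positive, we prove that $G/G^\circ$ is not even abelian, since it maps onto the group of increasing affine maps of $\Q$. In the other direction, if $k$ has characteristic zero and $F$ is replaced by the maximal pro-$\ell$ extension of $k(x)$, we prove that the compact subgroups do generate the kernel of the modulus.
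\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and overview}
Let $F/k$ be an extension of algebraically closed fields of transcendence degree $n\geq 1$, and give $G=\Aut(F/k)$ the topology of pointwise convergence. For infinite $n$ this group has essentially no quotients. Lascar \cite{La} proved that $\Aut(\C/\overline{\Q})$ is simple, and his argument applies whenever $n$ is uncountable. Rovinsky \cite{Ro1} proved that $G$ is topologically simple when $n$ is countably infinite. See \cite[\S1]{Ro2} for a discussion of both results.

This paper is about finite $n$. In that case $G$ is totally disconnected and locally compact, and the absolute Galois groups of function fields of $n$-dimensional $k$-varieties sit inside it as compact open subgroups. An element $g\in G$ carries a function field $K$ to another one, and $K$ and $gK$ both have finite degree in their compositum. The ratio of the two separable degrees is the \emph{modulus} of $g$. It defines a surjective homomorphism $\chi:G\to\Qp$, so $G$ is not simple.

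Let $G^\circ$ be the subgroup generated by all compact subgroups of $G$. It is normal and lies in $\ker\chi$. Rovinsky showed that $G^\circ$ is open and topologically simple, in any characteristic (\cite{Ro1}, see also \cite[Theorem~1.1]{Ro2}). This leaves the discrete group $G/G^\circ$ to be understood, and in 2005 he recorded the following problem.

\begin{Question}[{\cite[Remark~3 after Theorem~1.1]{Ro2}}]\label{q:Ro}
Is the group $\ker\chi/G^\circ$ trivial?
\end{Question}

The question is posed in characteristic zero, where it asks whether the degree is the only obstruction to writing an algebraic correspondence as a product of Galois conjugations. Rovinsky showed that a positive answer for $n=1$ would give a positive answer for all $n$. To the best of our knowledge no case was settled.

Our approach comes from the study of commensurators of free groups. The link is that $G$ acts by commensurations on each of its compact open subgroups. Barnea, Ershov, Le Boudec, Reid, Vannacci and Weigel \cite[Theorem~A]{BELRVW} considered the subgroup $\AComm(F_2)$ of $\Comm(F_2)$ generated by the automorphisms of finite index subgroups, and proved that it is simple and of infinite index. Their idea for the second assertion is to compare the composition factors lying above the domain and above the range of a virtual isomorphism, and not just the two indices. Le Boudec \cite[\S2]{LB} turned this comparison into a homomorphism, defined on the commensurator of any abstract or profinite group. He showed that for $F_2$ its kernel is $\AComm(F_2)$, so that every proper quotient of $\Comm(F_2)$ is abelian.

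We use composition factors to answer Question~\ref{q:Ro}. We then show that for fields, unlike for free groups, they need not be the only obstruction.

\subsection{The kernel of the modulus}
Let $\Lambda$ be the free abelian group on the set of isomorphism classes $[S]$ of finite simple groups. Let $\pi:\Lambda\to\Qp$ be the homomorphism with $\pi([S])=|S|$.

\begin{AbcTheorem}\label{thmA}
Let $F/k$ be an extension of algebraically closed fields of any characteristic and of transcendence degree $n$, where $1\leq n<\infty$. There is a homomorphism $d:G\to\Lambda$ for which the following hold:
\begin{enumerate}
\item $d$ vanishes on $G^\circ$, and on every element which preserves some function field;
\item $\chi=\pi\circ d$;
\item $d$ is surjective.
\end{enumerate}
In particular, $\ker\chi/G^\circ$ maps onto a free abelian group of infinite rank, and the answer to Question~\ref{q:Ro} is negative.
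\end{AbcTheorem}

For instance, in characteristic zero an automorphism of $\overline{k(x)}$ sending $x^5$ to $x^5-5x$ lies in $\ker\chi$, and none of its non-zero powers lies in $G^\circ$ (Example~\ref{ex:quintic}). Up to sign, $d$ is the pullback to $G$ of the homomorphism of \cite{LB}. What has to be shown is that it is far from trivial on $\ker\chi$, and we do this by computing its image. We give a direct construction of $d$ in terms of fields, so that no result of \cite{BELRVW} or \cite{LB} is needed.

By Lascar's theorem, $\Aut(\C)$ is an extension of a profinite group by a simple group. Fields of finite transcendence degree behave quite differently.

\begin{Corollary}\label{cor:absolute}
Let $F$ be an algebraically closed field of finite positive transcendence degree over its prime field. Then $\Aut(F)$ maps onto a free abelian group of infinite rank.
\end{Corollary}

\subsection{A non-abelian quotient in positive characteristic}
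In characteristic $p$ the inseparable degree gives one more homomorphism $G/G^\circ\to\Z$, which is non-zero on an automorphism sending $x$ to $x^p$. It is independent of $d$ (Remark~\ref{rem:insep}). In view of Le Boudec's theorem, one might guess that these two homomorphisms account for all of $G/G^\circ$, or at least that this group is abelian. This is not so. Let $\Aff^+(\Q)=\Q\rtimes\Qp$ be the group of maps $t\mapsto at+b$ with $a,b\in\Q$ and $a>0$.

\begin{AbcTheorem}\label{thmB}
Suppose that $n=1$ and that $k$ has characteristic $p>0$. Then there is a surjective homomorphism $\rho:G\to\Aff^+(\Q)$ which is trivial on $G^\circ$ and has linear part $\chi$. Moreover, $G/G^\circ$ maps onto $\Q\rtimes\Lambda$, where $\Lambda$ acts on $\Q$ through $\pi$. In particular, $G/G^\circ$ is not abelian.
\end{AbcTheorem}

The homomorphism $\rho$ measures wild ramification, through the failure of the tame Riemann--Hurwitz formula.

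\subsection{On the $\ell$-closure of a rational function field}
Another theme of \cite{BELRVW} is that the obstruction coming from composition factors disappears when only one prime is allowed. Indeed, the $p$-commensurator of a free group is generated by automorphisms of $p$-open subgroups \cite[Proposition~7.1]{BELRVW}. Our last result is a counterpart for fields. For a prime $\ell$, the \emph{$\ell$-closure} of a field is the compositum of its finite Galois extensions of $\ell$-power degree.

\begin{AbcTheorem}\label{thmC}
Let $k$ be algebraically closed of characteristic zero, let $\ell$ be a prime, and let $\Omega$ be the $\ell$-closure of $k(x)$. Let $\Gamma=\Aut(\Omega/k)$, and let $\Gamma^\circ$ be the subgroup generated by the compact subgroups of $\Gamma$. Then $\Gamma/\Gamma^\circ$ is infinite cyclic, generated by any automorphism sending $x$ to $x^\ell$. In particular, $\Gamma^\circ$ is the kernel of the modulus of $\Gamma$.
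\end{AbcTheorem}

The argument of \cite{BELRVW} uses that the automorphism group of a free group is transitive on normal subgroups of index $p$. Curves have too few automorphisms for that. We use Sylow's theorem and induction on the genus instead.

We do not determine $G/G^\circ$ completely. What remains open is discussed in Section~\ref{sec:questions}.

\medskip
\paragraph{\bf Notations.}
Throughout, $n$ is finite and positive, and $G=\Aut(F/k)$. We write $[L:K]_s$ and $[L:K]_i$ for the separable and inseparable degrees of a finite extension, and $C_m$ for the cyclic group of order $m$. For a finite group $P$, we let $[P]\in\Lambda$ be the sum of its composition factors, counted with multiplicity. We use standard facts on algebraic curves and elliptic curves freely; see \cite{St} and \cite{Si}.

\section{Basic results on field automorphism groups}\label{sec:basic}

In this section and in subsection~\ref{subsec:cf}, the field $F$ is algebraically closed but $k$ may be arbitrary. This generality is only needed for Corollary~\ref{cor:absolute}.

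\subsection{Compact open subgroups}

\begin{Definition}
A \emph{function field} is a subfield $K$ of $F$ which is finitely generated over $k$ and over which $F$ is algebraic. We set $U_K=\Aut(F/K)$.
\end{Definition}

The groups $U_K$ are profinite and form a base of neighborhoods of the identity in $G$. The compositum of two function fields is a function field. An inclusion $K\subseteq L$ of function fields is a finite extension, and $[U_K:U_L]=[L:K]_s$. Since $gU_Kg^{-1}=U_{gK}$, the factor by which conjugation by $g$ scales Haar measure is
\begin{equation}\label{eq:modulus}
\chi(g)=\frac{[L:gK]_s}{[L:K]_s},
\end{equation}
where $L$ is any function field containing $K$ and $gK$. The opposite convention for the modulus gives the same kernel. We will often use that $G$ acts transitively on ordered transcendence bases of $F/k$.

The following lemma is well known.

\begin{Lemma}\label{lem:compact}
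Every compact subgroup of $G$ is contained in $U_K$ for some function field $K$. Hence $G^\circ$ is generated by the groups $U_K$.
\end{Lemma}

\begin{proof}
A compact subgroup $H$ has finite orbits on $F$. The orbits of the elements of a transcendence basis therefore generate an $H$-invariant function field $L$, on which $H$ acts through a finite group. The fixed field $K=L^H$ is a function field, and $H\subseteq U_K$.
\end{proof}

\subsection{Invariants of towers}
The homomorphisms $d$ and $\rho$ both come from the following construction, in which the target need not be abelian.

\begin{Definition}
Let $A$ be a group. A \emph{tower invariant} with values in $A$ assigns an element $c(L/K)\in A$ to each inclusion $K\subseteq L$ of function fields, in such a way that
\begin{itemize}
\item[(T1)] $c(M/K)=c(M/L)\,c(L/K)$ whenever $K\subseteq L\subseteq M$;
\item[(T2)] $c(gL/gK)=c(L/K)$ for every $g\in G$.
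\end{itemize}
\end{Definition}

\begin{Proposition}\label{prop:tower}
Let $c$ be a tower invariant and $K$ a function field. For $g\in G$ set
\[
c_K(g)=c(L/K)^{-1}\,c(L/gK),
\]
where $L$ is a function field containing $K$ and $gK$. The following hold:
\begin{itemize}
\item[(a)] $c_K$ does not depend on the choice of $L$, and is a homomorphism $G\to A$.
\item[(b)] Changing $K$ conjugates $c_K$ by an element of $A$. In particular, $c_K$ is independent of $K$ if $A$ is abelian.
\item[(c)] $c_K$ is trivial on every element which preserves some function field, and hence on $G^\circ$.
\end{itemize}
\end{Proposition}

\begin{proof}
For function fields $K_1,K_2$ put
\[
\langle K_1,K_2\rangle=c(L/K_1)^{-1}c(L/K_2),\qquad\text{where } L\supseteq K_1K_2 .
\]
If $L$ is enlarged to $M$, then by (T1) two factors $c(M/L)$ appear and cancel. Thus $\langle K_1,K_2\rangle$ is independent of $L$. Taking $L$ large, and using (T2) for the second identity, we get
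\[
\langle K_1,K_2\rangle\langle K_2,K_3\rangle=\langle K_1,K_3\rangle,\qquad
\langle gK_1,gK_2\rangle=\langle K_1,K_2\rangle .
\]

(a) We have $c_K(g)=\langle K,gK\rangle$, and so
\[
c_K(gh)=\langle K,gK\rangle\langle gK,ghK\rangle=c_K(g)\,c_K(h).
\]

(b) For another function field $K'$ we have
\[
c_{K'}(g)=\langle K',K\rangle\langle K,gK\rangle\langle gK,gK'\rangle=\langle K,K'\rangle^{-1}\,c_K(g)\,\langle K,K'\rangle .
\]

(c) If $gK'=K'$, then $c_{K'}(g)=1$, and $c_K(g)=1$ by (b). The last assertion now follows from Lemma~\ref{lem:compact}.
\end{proof}

\section{Composition factors of field extensions}

\subsection{The homomorphism $d$}\label{subsec:cf}
The extensions that occur are seldom Galois, so we attach to them a formal difference of composition factors.

\begin{Definition}
Let $K\subseteq L$ be function fields. Choose a finite normal extension $N$ of $K$ in $F$ which contains $L$, and set
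\[
\cf(L/K)=[\Aut(N/K)]-[\Aut(N/L)]\in\Lambda .
\]
\end{Definition}

\begin{Lemma}\label{lem:cf}
The element $\cf(L/K)$ is independent of $N$. The map $\cf$ is a tower invariant, and $\pi(\cf(L/K))=[L:K]_s$.
\end{Lemma}

\begin{proof}
Any two choices of $N$ lie in a third, so it suffices to compare $N\subseteq N'$. The restriction maps
\[
\Aut(N'/K)\to\Aut(N/K)\quad\text{and}\quad\Aut(N'/L)\to\Aut(N/L)
\]
are surjective, and both have kernel $\Aut(N'/N)$. By the Jordan--H\"older theorem, passing from $N$ to $N'$ adds $[\Aut(N'/N)]$ to both terms of the difference.

For (T1), compute all three terms with a single $N$ which contains $M$ and is normal over $K$. Property (T2) is clear. Finally, $\pi([P])=|P|$ for every finite group $P$, and the groups $\Aut(N/K)$ and $\Aut(N/L)$ have orders $[N:K]_s$ and $[N:L]_s$.
\end{proof}

Let $d:G\to\Lambda$ be the homomorphism given by Proposition~\ref{prop:tower}. Thus
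\begin{equation}\label{eq:d}
d(g)=\cf(L/gK)-\cf(L/K)
\end{equation}
for any function fields $K$ and $L\supseteq K\cdot gK$. Part (1) of Theorem~\ref{thmA} is Proposition~\ref{prop:tower}(c). Part (2) follows from Lemma~\ref{lem:cf} and \eqref{eq:modulus}.

\subsection{Surjectivity of $d$}
From now on $k$ is algebraically closed. A Galois cover of curves with group $S$ is not yet an element of $G$, because the two curves are in general not isomorphic. To obtain one, we map both curves to the line with the same monodromy group, so that these two extra contributions cancel.

\begin{Lemma}\label{lem:generic}
Let $K$ be the function field of a smooth projective curve of genus $\gamma$ over $k$, and let $q\geq\max(3,2\gamma)$ be a prime. Then there is $y\in K$ such that $K/k(y)$ is separable of degree $q$ and its Galois closure has group $\Sym(q)$.
\end{Lemma}

\begin{proof}
Choose distinct points $P_1,\dots,P_{q-1}$ on the curve, and let
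\[
D=2P_1+P_2+\dots+P_{q-1}.
\]
Since $\deg D=q\geq 2\gamma$, the Riemann--Roch theorem shows that each $H^0(D-P_i)$ is a proper subspace of $H^0(D)$. As $k$ is infinite, some $y\in H^0(D)$ lies in none of these subspaces. The polar divisor of $y$ is $D$. Hence $[K:k(y)]=q$, and the extension is separable because $y$ has a simple pole.

The Galois group of the Galois closure acts faithfully and transitively on the $q$ embeddings of $K$ over $k(y)$. The orbits of a decomposition group above $y=\infty$ correspond to the poles of $y$. Since all residue fields equal $k$, their sizes are the ramification indices $2,1,\dots,1$. So the Galois group contains a transposition, and a transitive group of prime degree containing a transposition is the full symmetric group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
It remains to prove (3). Let $S$ be a finite simple group. We will find $g\in G$ with $d(g)=[S]$.

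\smallskip
\emph{Case 1: $n=1$.} Apply Lemma~\ref{lem:generic} to a rational function field and a prime $m\geq\max(3,|S|)$. The Galois closure is a function field $L\subseteq F$ on which $\Sym(m)$ acts faithfully over $k$. Embed $S$ in $\Sym(m)$ and let $K=L^S$, so that $\cf(L/K)=[S]$.

Now apply Lemma~\ref{lem:generic} to $K$ and to $L$, with the same large prime $q$. We obtain $x\in K$ and $y\in L$ such that
\[
\cf(K/k(x))=[\Sym(q)]-[\Sym(q-1)]=\cf(L/k(y)).
\]
Choose $g\in G$ with $g(y)=x$. By \eqref{eq:d} and (T1),
\[
d(g)=\cf(L/k(x))-\cf(L/k(y))=\cf(L/K)+\cf(K/k(x))-\cf(L/k(y))=[S].
\]

\emph{Case 2: $n>1$.} Let $t_1,\dots,t_n$ be a transcendence basis, and construct $K,L,x,y$ as in Case~1 inside the algebraic closure of $k(t_1)$. Adjoining $t_2,\dots,t_n$ to all the fields involved changes none of the Galois groups. Hence any $g\in G$ which sends $y$ to $x$ and fixes $t_2,\dots,t_n$ satisfies $d(g)=[S]$.

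\smallskip
By (2) and (3), $d$ maps $\ker\chi$ onto $\ker\pi$. The latter is free abelian, with basis the elements $[S]-[C_{|S|}]$ for $S$ non-abelian simple. Together with (1), this gives the last assertion.
\end{proof}

\begin{Example}\label{ex:quintic}
Let $k$ have characteristic zero, let $n=1$, and let $f=x^5-5x$. The critical points of $f$ in $k$ are the fourth roots of unity $\zeta$. They are simple, and the critical values $-4\zeta$ are distinct. So the monodromy group of $f$ contains a transposition and equals $\Sym(5)$. If $g(x^5)=f$, then
\[
d(g)=[\Sym(5)]-[\Sym(4)]-[C_5]=[\Alt(5)]-2[C_2]-[C_3]-[C_5].
\]
Thus $\chi(g)=1$, while $g$ has infinite order modulo $G^\circ$.
\end{Example}

\begin{Remark}\label{rem:insep}
In characteristic $p$, the integer $\log_p[L:K]_i$ is another tower invariant, and gives a homomorphism $\nu:G\to\Z$. The elements constructed above lie in $\ker\nu$, since all the extensions used are separable. On the other hand, an automorphism which raises one element of a transcendence basis to the power $p$ and fixes the others has $d=0$ and $\nu=1$. Hence $(d,\nu):G\to\Lambda\times\Z$ is surjective. In particular, the answer to Question~\ref{q:Ro} stays negative if $\ker\chi$ is replaced by $\ker\chi\cap\ker\nu$.
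\end{Remark}

\begin{proof}[Proof of Corollary~\ref{cor:absolute}]
Let $k_0$ be the prime field and $k$ its algebraic closure in $F$. Subsection~\ref{subsec:cf}, applied over $k_0$, gives a homomorphism $d_0:\Aut(F)\to\Lambda$. By Theorem~\ref{thmA} it suffices to check that $d_0$ restricts to $d$ on $\Aut(F/k)$.

Let $g\in\Aut(F/k)$, and let $\mathbf x$ be a transcendence basis. Let $N$ and $N'$ be the normal closures of $k_0(\mathbf x,g\mathbf x)$ over $k_0(\mathbf x)$ and over $k_0(g\mathbf x)$, respectively. Choose a finite extension $k_1$ of $k_0$ containing $N\cap k$ and $N'\cap k$. As $k_0$ is perfect, $Nk_1$ and $N'k_1$ are linearly disjoint from $k$ over $k_1$. Compute $d_0(g)$ from \eqref{eq:d} with $K=k_1(\mathbf x)$ and $L=k_1(\mathbf x,g\mathbf x)$, using the normal extensions $Nk_1$ and $N'k_1$. None of the four finite groups involved changes when the constants are extended to $k$. Hence $d_0(g)=d(g)$.
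\end{proof}

\section{Ramification and an affine quotient}

In this section $n=1$. We first construct $\rho$ in any characteristic, and then prove Theorem~\ref{thmB}.

\subsection{The homomorphism $\rho$}
Let $K\subseteq L$ be function fields, and let $K'$ be the separable closure of $K$ in $L$. Each place of $K'$ extends uniquely to $L$, with ramification index $[L:K]_i$. For a place $Q$ of $L$ lying above the place $P$ of $K$, we set
\[
e_s(Q/P)=e(Q/P)/[L:K]_i .
\]
This is the ramification index over $P$ of the restriction of $Q$ to $K'$. It is therefore a positive integer, equal to $1$ for all but finitely many $Q$, and
\begin{equation}\label{eq:fundamental}
\sum_{Q\mid P}e_s(Q/P)=[L:K]_s .
\end{equation}
The numbers $e_s$ are multiplicative in towers, because ramification indices and inseparable degrees are.

\begin{Definition}
Let $r(L/K)=\sum_Q\bigl(e_s(Q/P)-1\bigr)$, where $Q$ ranges over the places of $L$ and $P$ is the place of $K$ below $Q$. Define $\alpha(L/K)\in\Aff^+(\Q)$ by
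\[
\alpha(L/K):\ t\mapsto [L:K]_s\,t+r(L/K).
\]
\end{Definition}

\begin{Lemma}\label{lem:alpha}
The map $\alpha$ is a tower invariant.
\end{Lemma}

\begin{proof}
Property (T2) is clear. Let $K\subseteq L\subseteq M$, and let $R$ be a place of $M$ lying above $Q$ in $L$ and above $P$ in $K$. Then
\[
e_s(R/P)-1=\bigl(e_s(R/Q)-1\bigr)+e_s(R/Q)\bigl(e_s(Q/P)-1\bigr).
\]
Summing over $R$ and applying \eqref{eq:fundamental} to $M/L$ gives
\[
r(M/K)=r(M/L)+[M:L]_s\,r(L/K).
\]
This is the identity $\alpha(M/K)=\alpha(M/L)\circ\alpha(L/K)$.
\end{proof}

Fix $x\in F\setminus k$, and let $\rho:G\to\Aff^+(\Q)$ be the homomorphism $\alpha_{k(x)}$ of Proposition~\ref{prop:tower}. It is trivial on $G^\circ$, and its linear part is $\chi$ by \eqref{eq:modulus}.

\begin{Remark}
In characteristic zero, the Riemann--Hurwitz formula says that $\alpha(L/K)$ sends $2\gamma_K-2$ to $2\gamma_L-2$, where $\gamma$ denotes the genus. Hence $\rho(G)$ fixes the point $-2$, and $\rho$ carries no more information than $\chi$.
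\end{Remark}

\subsection{The image of $\rho$ in characteristic $p$}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For a non-constant $f\in k(x)$ choose $g_f\in G$ with $g_f(x)=f$. Taking $L=k(x)$ in the definition of $\rho$, we get $\rho(g_f)=\alpha(k(x)/k(f))$.

Let $\ell\neq p$ be a prime. The map $x^\ell$ is ramified only at $0$ and $\infty$, with index $\ell$ at both. The map $x^p-x$ is separable and ramified only at $\infty$, with index $p$. Therefore
\[
\rho(g_{x^\ell}):t\mapsto \ell t+2(\ell-1),\qquad \rho(g_{x^p-x}):t\mapsto pt+(p-1).
\]
The linear parts of these maps generate $\Qp$. The first map has $-2$ as its only fixed point, and the second has $-1$. So they do not commute, and their commutator is a non-trivial translation.

The translations in $\rho(G)$ thus form a non-zero subgroup of $\Q$, which is stable under multiplication by $\Qp$. Such a subgroup is all of $\Q$. Hence $\rho$ is surjective, and $\rho([G,G])$ is the full group of translations.

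Write $\rho(g)(t)=\chi(g)t+b(g)$. Since $b(gh)=b(g)+\chi(g)b(h)$ and $\chi=\pi\circ d$, the map $g\mapsto(b(g),d(g))$ is a homomorphism $G\to\Q\rtimes\Lambda$. It is trivial on $G^\circ$. It maps $[G,G]$ onto $\Q$, and it is onto modulo $\Q$ by Theorem~\ref{thmA}. So it is surjective.
\end{proof}

\begin{Example}
Let $\ell\neq p$ be a prime, and let $f_1=(x^p-x)^\ell$ and $f_2=x^{p\ell}-x^\ell$. Both extensions $k(x)/k(f_j)$ are separable, with $\cf=[C_p]+[C_\ell]$. However,
\[
r(k(x)/k(f_1))=2p\ell-p-1,\qquad r(k(x)/k(f_2))=p\ell+\ell-2,
\]
and these numbers differ by $(p-1)(\ell-1)$. So an automorphism sending $f_1$ to $f_2$ lies in $\ker d\cap\ker\nu$ but not in $G^\circ$.
\end{Example}

\section{Generation of the automorphism group of the $\ell$-closure}

In this section we prove Theorem~\ref{thmC}. Thus $k$ has characteristic zero, $n=1$, and $\Omega\subseteq F$ is the $\ell$-closure of $k(x)$.

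\subsection{Admissible fields}
Call a finite extension $L/K$ an \emph{$\ell$-tower} if it is a succession of Galois extensions of degree $\ell$ (possibly none). Subgroups of finite $\ell$-groups are subnormal, so this happens exactly when $L$ lies in the $\ell$-closure of $K$. In that case $K$ and $L$ have the same $\ell$-closure. Note that if a finite $\ell$-group $P$ acts on a field $L$ and $P'\subseteq P$ is a subgroup, then $L^{P'}/L^P$ is an $\ell$-tower.

A function field is \emph{admissible} if its $\ell$-closure is $\Omega$. If one of the two fields in an $\ell$-tower is admissible, then so is the other. The group $\Gamma=\Aut(\Omega/k)$ permutes the admissible fields, and every $k$-isomorphism between admissible fields extends to an element of $\Gamma$. The groups $\Gal(\Omega/K)$, for $K$ admissible, are compact and open in $\Gamma$. The modulus of $\Gamma$ is given by \eqref{eq:modulus}, with $K$ and $L$ admissible.

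\begin{Lemma}\label{lem:preserve}
If $g\in\Gamma$ preserves an admissible field $L$, then $g\in\Gamma^\circ$.
\end{Lemma}

\begin{proof}
The group $\Aut(L/k)$ is generated by elements of finite order. Indeed, in genus $0$ it is $\PGL_2(k)$, which is generated by involutions. In genus $1$ every translation is a product of two involutions, and the stabilizer of the origin is finite. In higher genus the whole group is finite.

If $\sigma\in\Aut(L/k)$ has finite order, then $\Omega$ is algebraic over $L^\sigma$. So every extension of $\sigma$ to $\Omega$ lies in the compact group $\Aut(\Omega/L^\sigma)$. Now $g$ is a product of such extensions and an element of $\Gal(\Omega/L)$.
\end{proof}

Fix $a\in\Gamma$ with $a(x)=x^\ell$, and let $H=\Gamma^\circ\langle a\rangle$. This is a subgroup since $\Gamma^\circ$ is normal, and our goal is to show that $H=\Gamma$. Let $\mathcal R$ be the $H$-orbit of the field $k(x)$. By Lemma~\ref{lem:preserve}, for $g\in\Gamma$ we have
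\begin{equation}\label{eq:R}
g\in H\iff k(gx)\in\mathcal R .
\end{equation}

\begin{Lemma}\label{lem:rational}
Let $R'/R$ be an $\ell$-tower with $R'$ rational. If one of $R$ and $R'$ lies in $\mathcal R$, then so does the other.
\end{Lemma}

\begin{proof}
Both fields are admissible, and all intermediate fields are rational by L\"uroth's theorem. So we may assume that $R'/R$ is Galois of degree $\ell$. Then $R'=k(z)$ and $R=k(z^\ell)$ for some $z$. Choose $g\in\Gamma$ with $g(x)=z$, so that $ga(x)=z^\ell$. Since $g\in H$ if and only if $ga\in H$, the lemma follows from \eqref{eq:R}.
\end{proof}

\subsection{Descent to the projective line}

\begin{Definition}
A function field is \emph{good} if it is an $\ell$-tower over a member of $\mathcal R$.
\end{Definition}

Good fields are admissible and are permuted by $H$. By Lemma~\ref{lem:preserve}, an automorphism of an admissible field $L$ therefore permutes the good subfields of $L$. By Lemma~\ref{lem:rational}, a good rational field lies in $\mathcal R$.

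\begin{Proposition}\label{prop:descent}
If $L$ is good and $L/K$ is Galois of degree $\ell$, then $K$ is good.
\end{Proposition}

\begin{proof}
We argue by induction on the genus $\gamma$ of $L$. Let $\tau$ be a generator of $\Gal(L/K)$.

\smallskip
\emph{Case 1: $\gamma=0$.} Then $L\in\mathcal R$, and $K\in\mathcal R$ by Lemma~\ref{lem:rational}.

\smallskip
\emph{Case 2: $\gamma=1$.} Consider an $\ell$-tower from a member of $\mathcal R$ up to $L$. Let $R$ be its last rational term and $L_0$ the next term. Then $R\in\mathcal R$, and $L_0$ has genus $1$. Write $L=k(E)$ and $L_0=k(E_0)$, and let $\iota$ generate $\Gal(L_0/R)$.

Since $R$ is rational, $\iota$ has a fixed point on $E_0$. Take this point as the origin of $E_0$, and a point above it as the origin of $E$. Then $\iota$ is a group automorphism of order $\ell$, and the inclusion $L_0\subseteq L$ is given by an isogeny $\varphi:E\to E_0$ of $\ell$-power degree.

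Suppose first that $\tau$ is a translation. It then lies in the finite $\ell$-group $T=\varphi^{-1}(E_0[\ell])$, so $K$ is an $\ell$-tower over $L^T=L_0^{E_0[\ell]}$. The $\ell$-group $P=E_0[\ell]\rtimes\langle\iota\rangle$ acts on $L_0$. Both $L^T$ and $R=L_0^{\iota}$ are $\ell$-towers over $M=L_0^P$. By Lemma~\ref{lem:rational} we have $M\in\mathcal R$, and hence $K$ is good.

Now suppose that $\tau$ is not a translation, so that it has a fixed point. We may replace $K$ by its image under a translation of $E$, and so assume that $\tau$ fixes the origin. In characteristic zero $\End(E_0)\otimes\Q$ is a commutative field. Its elements $\varphi\tau\varphi^{-1}$ and $\iota$ both have order $\ell$, so they generate the same group. Therefore $\tau$ preserves $\ker\varphi$ and induces a generator of $\langle\iota\rangle$ on $E_0$. The fixed field in $L$ of the $\ell$-group $\ker\varphi\rtimes\langle\tau\rangle$ is thus $R$. Hence $K$ is an $\ell$-tower over $R$, and is good.

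\smallskip
\emph{Case 3: $\gamma\geq 2$.} Since $L$ is good and not rational, it is Galois of degree $\ell$ over some good field $L'$. The group $\Aut(L/k)$ is finite. By Sylow's theorem, after replacing $L'$ by its image under an automorphism of $L$, we may assume that $\Gal(L/L')$ and $\tau$ lie in a common $\ell$-subgroup $P$. The new field $L'$ is still good.

Both $L'$ and $K$ are $\ell$-towers over $M=L^P$. By the Riemann--Hurwitz formula, every field between $M$ and $L'$ has genus less than $\gamma$. Applying the induction hypothesis to each step of the tower $L'/M$, starting from the top, we find that $M$ is good. Hence so is $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $g\in\Gamma$. The fields $k(x)$ and $k(gx)$ are admissible, so $L=k(x,gx)$ is an $\ell$-tower over each of them. In particular, $L$ is good. Repeated use of Proposition~\ref{prop:descent} shows that $k(gx)$ is good. Being rational, it lies in $\mathcal R$, and $g\in H$ by \eqref{eq:R}.

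Thus $\Gamma/\Gamma^\circ$ is generated by the image of $a$. The modulus is trivial on $\Gamma^\circ$ and takes the value $\ell$ at $a$. So it induces an isomorphism $\Gamma/\Gamma^\circ\to\ell^{\Z}$.
\end{proof}

\section{Questions}\label{sec:questions}

\subsection*{The kernel of $d$}
In characteristic zero we know of no obstruction to lying in $G^\circ$ other than $d$. This suggests a corrected form of Question~\ref{q:Ro}.

\begin{Question}
Suppose that $k$ has characteristic zero. Is $\ker d=G^\circ$? Is $G/G^\circ$ at least abelian?
\end{Question}

The proof of the corresponding statement for $\Comm(F_2)$ in \cite{LB} uses that all epimorphisms from a free group of large rank onto a given finite group are equivalent under automorphisms. Galois covers of curves vary in moduli, so this has no direct analogue here.

\subsection*{Higher transcendence degree}
The construction of $\rho$ depends on the fact that a separable cover of curves is ramified at only finitely many places.

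\begin{Question}
Suppose that $k$ has positive characteristic and $n\geq 2$. Is $G/G^\circ$ abelian?
\end{Question}

Finally, a homomorphism coming from a tower invariant is trivial on every automorphism which preserves a function field. For $n=1$ all such automorphisms lie in $G^\circ$, by the argument of Lemma~\ref{lem:preserve}.

\begin{Question}
Let $n\geq 2$. Does $G^\circ$ contain every extension to $F$ of a birational automorphism of an $n$-dimensional variety?
\end{Question}

\end{document}
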